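# When are monochromatic subgraph counts asymptotically normal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the vertices of a graph $G_n$ independently and uniformly with $c_n$ colours, and count the monochromatic copies of a fixed graph $H$. We give explicit necessary and sufficient conditions for asymptotic normality, for every $H$, every sequence $G_n$ and every sequence $c_n\ge3$. For a fixed number of colours the criterion is a weighted four-cycle condition that does not involve the number of colours. For $c_n\to\infty$ it is a Lindeberg condition. We also prove the fourth moment theorem at its optimal uniform threshold of five colours, with an error bound independent of the number of colours. For two colours we show that no finite set of moments detects normality, and we prove the Mani–Mikulincer conjecture for every $H$ when the number of influential pairs is bounded.

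## 1. Introduction

Let $H$ be a graph on $r\ge2$ vertices, and let $G$ be a finite graph on a vertex set $V$ that contains a copy of $H$. Give the vertices independent uniform colours $X_v$ from a set of size $c\ge2$. Let $T$ be the number of monochromatic copies of $H$, and put
$$\sigma^2=\operatorname{Var}T,\qquad Z=(T-\mathbb ET)/\sigma .$$
For $S\subseteq V$, let $D_S$ be the number of copies of $H$ whose vertex set contains $S$. Let $\mathcal N$ be a standard normal variable, and write $d_K=\sup_z|\mathbb P(Z\le z)-\mathbb P(\mathcal N\le z)|$. In limit statements $H$ is fixed, $G=G_n$ is an arbitrary sequence, and the index $n$ is suppressed.

### Previous results

* **Edges.** Bhattacharya, Diaconis and Mukherjee [3] proved that for fixed $c$ and $e(G)\to\infty$, normality holds if and only if $G$ has $o(e(G)^2)$ four-cycles. For $c\to\infty$ it holds when $e(G)/c\to\infty$. Fang [7] gave a rate in the latter case.
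* **Triangles.** Bhattacharya, Fang and Yan [4] proved that essentially condition (C) below is sufficient. They obtained $d_K\le C_c(\mathbb EZ^4-3)^{1/20}$ for fixed $c\ge5$. They also showed that $\mathbb EZ^4\to3$ does not imply normality for $c=2,3,4$.
* **General connected $H$.** Das, Himwich and Mani [6] gave a sufficient condition in terms of "good joins" of four copies of $H$. For fixed $c\ge30$ they showed that it is necessary, and that $d_K\le C_{r,c}(\mathbb EZ^4-3)^{1/20}$. They asked about the optimal bound on $c$, and about the regime $c\to\infty$.
* **Two colours.** Mani and Mikulincer [8] proved that $\mathbb EZ^4\to3$ suffices if there is no *influential pair*, that is, if $\max D_{uv}=o(\sigma)$. They conjectured that an influential pair always prevents normality. They proved this for triangles when the number of influential vertices (those with $D_{\{v\}}$ of order at least $\sigma$) is bounded. They also asked whether normality with $c$ colours implies normality with more colours.

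To my knowledge, no characterization for general $H$ was known for $3\le c\le29$ or for $c\to\infty$.

### New results

**Theorem 1 (fixed number of colours).** *Fix $c\ge3$. The following are equivalent.*

(a) $Z\Rightarrow\mathcal N$.

(b) *The pair counts satisfy*
$$\sum_{u\ne v}D_{uv}^4+\sum_{u,v,x,y\ \mathrm{distinct}}D_{uv}D_{vx}D_{xy}D_{yu}=o\Big(\Big(\sum_{u\ne v}D_{uv}^2\Big)^2\Big).\tag{C}$$

(c) $\mathbb EZ^3\to0$ *and* $\mathbb EZ^4\to3$.

*Condition* (C) *also implies* (a) *when $c=2$.*

Thus, however complicated $H$ is, normality is decided by one weighted graph $(D_{uv})$. Normality for one fixed $c\ge3$ implies normality for every fixed $c\ge2$. This answers the monotonicity question of [8] for all $c\ge3$.

For $|S|\ge2$, put
$$b_S=c^{|S|-r}D_S/\sigma .$$
This is the expected number of monochromatic copies through $S$, given that $S$ is monochromatic, in units of $\sigma$.

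**Theorem 2 (growing number of colours).** *Let $c\to\infty$ at any rate. Then $Z\Rightarrow\mathcal N$ if and only if*
$$\sum_{2\le|S|\le r}c^{1-|S|}\,b_S^2\,\mathbf 1\{b_S>\varepsilon\}\to0\qquad\text{for every }\varepsilon>0.\tag{L}$$

By passing to subsequences, Theorems 1 and 2 decide normality for every sequence $c_n\ge3$.

**Theorem 3 (moment bounds).** *There is an absolute constant $C$ such that, for all $H$ and $G$,*
$$d_K\le Cr^{3/2}\,(\mathbb EZ^4-3)^{1/4}\qquad\text{if }c\ge5,$$
$$d_K\le Cr^{3/2}\big(|\mathbb EZ^4-3|^{1/4}+(\mathbb EZ^3)^{1/3}\big)\qquad\text{if }c\ge3.$$

By the examples of [4], five is the smallest threshold for which the first bound holds for all $H$.

**Theorem 4 (two colours).** *Let $c=2$.*

(i) *Suppose that, for some fixed $K$, the $K$-th largest pair count $D_{uv}$ is $o(\sigma)$. Then $Z\Rightarrow\mathcal N$ if and only if* (C) *holds. In particular, normality then forces $\max D_{uv}=o(\sigma)$.*

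(ii) *Let $H$ be a triangle. For every $m$ there is a sequence $G_n$ for which the first $2m$ moments of $Z$ converge to those of $\mathcal N$, but $Z$ converges to a bounded random variable.*

Part (ii) was known for six moments [8]. One case remains open: I do not prove that (C) is necessary for $c=2$ without the hypothesis in (i).

All proofs apply to $T=\sum_Aw_A\mathbf 1\{A\text{ is monochromatic}\}$ for arbitrary weights $w_A\ge0$ on $r$-sets, not all zero, with $D_S=\sum_{A\supseteq S}w_A$. We work in this generality. The letter $A$ always denotes an $r$-set, and $S$ denotes a set with $2\le|S|\le r$.

**Borrowed ideas.** Ordering the vertices by influence comes from [4]. Positivity of Fourier coefficients was used for $c=2$ in [8]. Truncation by local counts appears in [2]. The monotonicity argument in Stein's method is due to Shao and Zhang [11]. A third moment criterion for edges under biased two-colourings was found in [1].

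## 2. A positive Fourier expansion

Identify the colours with $\mathbb Z_c$. For $k\in\mathbb Z_c^V$, let $\chi_k=\exp(2\pi i\sum_vk_vX_v/c)$. Orthogonality of characters gives
$$J_A:=c^{r-1}\mathbf 1\{A\text{ is monochromatic}\}=\sum_{\operatorname{supp}k\subseteq A,\ \sum_vk_v=0}\chi_k .$$
Call $k$ a *frequency* if $k\neq0$ and $\sum_vk_v=0$. Its support then has at least two elements. Put $d_S=c^{1-r}D_S/\sigma$ and $f(k)=d_{\operatorname{supp}k}$, with $f(k)=0$ if the support has more than $r$ elements. Then
$$Z=\sum_Ad_A(J_A-1)=\sum_{k\text{ a frequency}}f(k)\chi_k,\qquad d_S=\sum_{A\supseteq S}d_A,\qquad b_S=c^{|S|-1}d_S.$$
The coefficients are nonnegative, and $d_S$ can only increase when $S$ shrinks.

The *weight* of a tuple $(k_1,\dots,k_j)$ of frequencies is $\prod_if(k_i)$. Thus $\mathbb EZ^j$ is the total weight of the $j$-tuples with sum zero.

Let $n_s$ be the number of frequencies with a given support of size $s$. Choosing the first $s-1$ coordinates to be nonzero, with all partial sums nonzero, gives the lower bound in
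$$(c-1)(c-2)^{s-2}\le n_s\le c^{s-1}.\tag{1}$$
Put $p_S=n_{|S|}d_S^2$. Then $\sum_Sp_S=1$ and $p_S\le b_S^2$.

A zero-sum quadruple of frequencies is *paired* if two of its entries sum to zero, and *irreducible* otherwise. Define
$$R=\text{the total weight of irreducible quadruples},\qquad P=\sum_Sp_S^2,\qquad Q=R+P,$$
and let $\kappa=\mathbb EZ^4-3$.

**Lemma 5.**

(i) *For $c\ge2$, we have $R-3P\le\kappa\le R$.*

(ii) *For $c\ge5$, we have $Q\le16\kappa$.*

(iii) *For $c\ge3$, we have $\sum_Sp_Sb_S\le3\,\mathbb EZ^3$ and $P\le(3\,\mathbb EZ^3)^{4/3}$.*

*Proof.* (i) Each of the three pairings has total weight $1$. Inclusion–exclusion over them gives
$$\kappa=R-3\sum_kf(k)^4+\sum_{k:\,2k=0}f(k)^4.\tag{2}$$
Since $\sum_kf(k)^4\le P$, part (i) follows.

(ii) Let $Z_S=\sum_{\operatorname{supp}k=S}f(k)\chi_k$, a real variable with variance $p_S$. Let $R_S$ be the weight of the irreducible quadruples whose four supports all equal $S$. Applying the same inclusion–exclusion to each $Z_S$ and comparing with (2), we get
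$$\kappa=\Big(R-\sum_SR_S\Big)+\sum_S\big(\mathbb EZ_S^4-3p_S^2\big).$$
The first bracket is nonnegative.

Let $s=|S|$. The set $S$ is monochromatic with probability $c^{1-s}$, and on that event $Z_S=n_sd_S$. By (1),
$$\mathbb EZ_S^4\ge c^{1-s}n_s^2p_S^2\ge\frac{(c-1)^2}{c}\Big(\frac{(c-2)^2}{c}\Big)^{s-2}p_S^2\ge\frac{16}5p_S^2 .$$
Hence $\mathbb EZ_S^4-3p_S^2\ge\frac1{16}\mathbb EZ_S^4\ge\frac1{16}(R_S+p_S^2)$. Summing over $S$ proves (ii).

(iii) Let $k_1$ have support $S$, of size $s$. There are $c^{s-1}-2\ge c^{s-1}/3$ frequencies $k_2\ne-k_1$ supported within $S$. For each of them, $k_3=-k_1-k_2$ is a frequency supported within $S$, so the triple has weight at least $d_S^3$. This proves the first inequality. The second follows from $b_S\ge\sqrt{p_S}$ and $\sum p_S^2\le(\sum p_S^{3/2})^{4/3}$. ∎

## 3. Normal approximation

**Proposition 6.** *For all $c\ge2$, we have $d_K\le Cr^{3/2}Q^{1/4}$, where $C$ is absolute.*

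Put $I_v=\sum_{S\ni v}p_S$ and $I_{uv}=\sum_{S\supseteq\{u,v\}}p_S$. Label the vertices $1,2,\dots$ so that $I_1\ge I_2\ge\cdots$. Since $\sum_vI_v\le r$, we have $I_v\le r/v$. Write $\operatorname{top}k=\max\operatorname{supp}k$, and set
$$Y_v=\sum_{\operatorname{top}k=v}f(k)\chi_k,\qquad q_v=\mathbb EY_v^2\le\min\Big(I_v,\sum_{u<v}I_{uv}\Big).\tag{3}$$
The $Y_v$ are real martingale differences with sum $Z$.

**Lemma 7.** $\sum_vq_vI_v\le r^2\sqrt Q$.

*Proof.* Fix $u<v$, and let $e=e_u-e_v$, where $e_u$ is the unit vector at $u$. Let $k,l$ be frequencies with distinct supports, both strictly containing $\{u,v\}$. Consider
$$(k+e,\,-k,\,l-e,\,-l).$$
Its entries are frequencies, and they sum to zero. The quadruple is irreducible, because $e\neq0$ and the supports of $k$ and $l$ differ outside $\{u,v\}$. Its weight is at least $f(k)^2f(l)^2$, and it determines $(u,v,k,l)$. Therefore
$$\sum_{u<v}\ \sum_{\substack{S\neq S'\\ S,S'\supsetneq\{u,v\}}}p_Sp_{S'}\le R .$$
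Using $I_{uv}^2\le2p_{\{u,v\}}^2+2(\sum_{S\supsetneq\{u,v\}}p_S)^2$, we obtain $\sum_{u<v}I_{uv}^2\le2R+2\binom r2P\le r^2Q$. By (3) and Cauchy–Schwarz,
$$\sum_vq_vI_v\le\sum_{u<v}I_{uv}I_v\le r\sqrt Q\Big(\sum_vvI_v^2\Big)^{1/2}\le r^2\sqrt Q.\qquad∎$$

*Proof of Proposition 6.* Let $X'$ be an independent copy of $X$, and let $X^v$ be $X$ with $X_v$ replaced by $X_v'$. Write $\Delta_vF=F(X)-F(X^v)$, and let $\mathbb E_v$ integrate out $X_v$. Since $\mathbb E_vY_v=0$, every function $\varphi$ satisfies
$$\mathbb E[Z\varphi(Z)]=\tfrac12\sum_v\mathbb E[\Delta_vY_v\,\Delta_v\varphi(Z)].\tag{4}$$
Define
$$\Gamma=\tfrac12\sum_v\mathbb E[\Delta_vY_v\,\Delta_vZ\mid X],\qquad\Theta_v=\mathbb E\big[\,|\Delta_vY_v|\,\Delta_vZ\mid X\big].$$
Then $\mathbb E\Gamma=1$ by (4), and $\mathbb E_v\Theta_v=0$ by exchanging $X_v$ and $X'_v$.

Let $\varphi$ be the bounded solution of $\varphi'(x)-x\varphi(x)=\mathbf 1\{x\le z\}-\mathbb P(\mathcal N\le z)$. By [5, Lemma 2.3], $|\varphi'|\le1$, and $x\varphi(x)$ is increasing with absolute value at most $1$. So $\psi(x)=x\varphi(x)+\mathbf 1\{x>z\}$ is increasing, $|\psi|\le2$, and $|\varphi'(x)-\varphi'(y)|\le|\psi(x)-\psi(y)|$. It follows that
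$$|\Delta_v\varphi(Z)-\varphi'(Z)\Delta_vZ|\le\Delta_vZ\,\Delta_v\psi(Z).$$
By exchangeability, $\frac12\mathbb E[|\Delta_vY_v|\Delta_vZ\,\Delta_v\psi(Z)]=\mathbb E[\Theta_v\psi(Z)]$. Hence (4) gives
$$d_K\le\sqrt{\operatorname{Var}\Gamma}+2\Big\|\sum_v\Theta_v\Big\|_2.\tag{5}$$
We bound both terms using $\Lambda=R+3\sum_vq_vI_v$.

*The first term.* If $v\in\operatorname{supp}k\cap\operatorname{supp}l$, then
$$\mathbb E[\Delta_v\chi_k\,\Delta_v\chi_l\mid X]=(1+\mathbf 1\{k_v+l_v=0\})\chi_{k+l}.$$
Otherwise this conditional expectation is zero. So $\operatorname{Var}\Gamma$ is at most the weight of the zero-sum quadruples with $\operatorname{top}k_1\in\operatorname{supp}k_2$ and $k_1+k_2\ne0$. The irreducible ones contribute at most $R$. Each of the two possible pairings contributes at most $\sum_vq_vI_v$. Thus $\operatorname{Var}\Gamma\le\Lambda$.

*The second term.* For $u\neq v$, the identities $\mathbb E_u\Theta_u=\mathbb E_v\Theta_v=0$ give
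$$\mathbb E[\Theta_u\Theta_v]=\mathbb E[(\Theta_u-\mathbb E_v\Theta_u)(\Theta_v-\mathbb E_u\Theta_v)].$$
Consequently
$$\mathbb E\Big(\sum_v\Theta_v\Big)^2\le\sum_v\mathbb E\Theta_v^2+\sum_{u\ne v}\mathbb E(\Theta_v-\mathbb E_u\Theta_v)^2.$$
Apply Jensen's inequality, the bound $\big||x|y-|x'|y'\big|\le|x-x'||y|+|x'||y-y'|$, and exchangeability of $X_u$ and $X_u'$. The right side is then at most
$$\sum_v\mathbb E[(\Delta_vY_v)^2(\Delta_vZ)^2]+2\sum_{u\ne v}\mathbb E\big[(\Delta_u\Delta_vY_v)^2(\Delta_vZ)^2+(\Delta_vY_v)^2(\Delta_u\Delta_vZ)^2\big].$$

Expand each product in characters. A quadruple $(k_1,\dots,k_4)$ contributes only if
$$\operatorname{top}k_1=\operatorname{top}k_2=v\in\operatorname{supp}k_3\cap\operatorname{supp}k_4.$$
It must also have sum zero. Indeed, translating both $X$ and $X'$ by a vector $x$ preserves their law and multiplies the term by $\chi_{k_1+\dots+k_4}(x)$. Over all $v$, such quadruples have total weight at most $R+\sum_v(q_vI_v+2q_v^2)\le\Lambda$.

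Each of the two terms involving $\Delta_u$ requires $u$ to lie in a specified support, which leaves at most $r$ choices of $u$. Finally, $|\Delta_v\chi_k|\le2$ and $|\Delta_u\Delta_v\chi_k|\le4$. Therefore
$$\mathbb E\Big(\sum_v\Theta_v\Big)^2\le(16+256r)\Lambda.$$

If $Q\le1$, then $\Lambda\le4r^2\sqrt Q$ by Lemma 7, and (5) gives the proposition. If $Q>1$, it is trivial. ∎

**Proof of Theorem 3.** For $c\ge5$, combine Proposition 6 with Lemma 5(ii). For $c\ge3$, use instead
$$Q\le\kappa+4P\le|\kappa|+4(3\,\mathbb EZ^3)^{4/3},\tag{6}$$
which follows from parts (i) and (iii) of Lemma 5. ∎

## 4. The structure of irreducible quadruples

From now on, $\lesssim$ hides constants that depend only on $r$. Each $r$-set has $2^r$ subsets, so
$$\sum_{S'\supseteq S}d_{S'}\le2^rd_S.\tag{7}$$
Put $h_A=\max_{S\subseteq A}b_S$. The covariance of $J_A$ and $J_{A'}$ is $c^{|A\cap A'|-1}-1$ if $|A\cap A'|\ge2$, and is zero otherwise. Hence
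$$\tfrac12h_A\le\operatorname{Cov}(J_A,Z)\le2^rh_A.\tag{8}$$
Summing against $d_A$ gives
$$\sum_Ad_Ah_A\le2,\qquad\sum_Sd_Sb_S=\sum_Ad_A\sum_{S\subseteq A}b_S\le2^{r+1}.\tag{9}$$

Define
$$b=\max_Sb_S,\qquad\mathcal C=\sum_{u,v,x,y\text{ distinct}}d_{uv}d_{vx}d_{xy}d_{yu}.$$
Four sets form a *ring* if, in some order, they are
$$\{u\}\cup B,\quad\{v\}\cup B,\quad\{v\}\cup B',\quad\{u\}\cup B',\tag{10}$$
where $\{u\},\{v\},B,B'$ are disjoint and nonempty.

**Lemma 8.**

(i) *Consider the irreducible quadruples whose supports $S_i$ do not form a ring and all satisfy $b_{S_i}\le\beta$. Their total weight is $\lesssim\beta(1+b)$.*

(ii) *The zero-sum quadruples whose supports form a ring have total weight $\lesssim\min(c^{-1},c^{2r}\mathcal C)$.*

*Consequently, since $P\le b^2$,*
$$Q\lesssim b+b^2+\min(c^{-1},c^{2r}\mathcal C).\tag{11}$$

*Proof.* Let $N(S_1,\dots,S_j)$ count the solutions of $k_1+\dots+k_j=0$ in which each $k_i$ is supported within $S_i$ and has coordinate sum zero. Then $N(S_1)=1$. If $S_j$ meets $W=S_1\cup\dots\cup S_{j-1}$, then
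$$N(S_1,\dots,S_j)\le c^{|S_j\cap W|-1}N(S_1,\dots,S_{j-1}).\tag{12}$$
Indeed, $k_j$ must be supported in $S_j\cap W$. Given $k_j$, the possible choices of the other vectors form a coset of the homogeneous solutions, or the empty set.

Call $(S_1,S_2,S_3)$ *closed* if one of the following holds.

* Type I: $|S_1\cap S_2|\ge2$ and $|S_3\cap(S_1\cup S_2)|\ge2$.
* Type II: the three pairwise intersections are distinct singletons.

**Step 1: the supports of an irreducible quadruple form a ring or contain a closed triple in some order.**

Every vertex of the union of the supports lies in at least two of them. Also, $S_1\cup S_2$ and $S_3\cup S_4$ share at least two vertices, because both contain the support of the frequency $k_1+k_2$. The same holds after any relabelling. Assume that there is no closed triple.

Suppose first that two supports share at least two vertices, say $S_1$ and $S_2$. Then each of $S_3,S_4$ meets $S_1\cup S_2$ in at most one vertex. They must therefore meet it in distinct vertices $u$ and $v$. Since every vertex is covered twice, $S_3=\{u\}\cup B'$ and $S_4=\{v\}\cup B'$ for a nonempty set $B'$ disjoint from $S_1\cup S_2$. For the same reason, $S_1\triangle S_2\subseteq\{u,v\}$.

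If $S_1$ contained both $u$ and $v$, then $(S_3,S_4,S_1)$ would be closed: of type I if $|B'|\ge2$, and of type II otherwise. The same applies to $S_2$. So each of $S_1,S_2$ contains exactly one of $u,v$, and the supports form a ring.

Now suppose that all pairwise intersections have size at most one. If some vertex $x$ lay in $S_1,S_2,S_3$, then a second vertex of $S_1$ and a second vertex of $S_2$ would be distinct and would both lie in $S_4$. The triple $(S_1,S_2,S_4)$ would be closed. So every vertex lies in exactly two supports. The intersection graph of the four supports then has minimum degree at least two and no triangle. It is a four-cycle, and the supports form a ring.

**Step 2: proof of (i).** We claim that
$$\sum_{(S_1,S_2,S_3)\text{ closed}}N(S_1,S_2,S_3)\,d_{S_1}d_{S_2}d_{S_3}\lesssim1+b.$$
For type I, use (12), and sum first over $S_3$ according to its intersection with $S_1\cup S_2$. By (7), this gives a factor $\lesssim b$. Then sum over $S_1,S_2$ according to their intersection. This gives $\lesssim\sum_Sd_Sb_S\lesssim1$.

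For type II we have $N\le c$. By (7) and (9), the sum is
$$\lesssim c\sum_{u,v,x\text{ distinct}}d_{uv}d_{vx}d_{xu}\le c\Big(\sum_{u\ne v}d_{uv}^2\Big)^{3/2}\lesssim1.$$
This proves the claim.

The fourth support lies in the union of the other three, so there are at most $2^{3r}$ choices for it. By (12), each choice contributes a factor at most $c^{|S_4|-1}d_{S_4}=b_{S_4}\le\beta$. This proves (i).

**Step 3: proof of (ii).** For the ring (10), inequality (12) gives $N\le c^{|B|+|B'|-1}$. Let $g_u(B)=c^{|B|/2}d_{\{u\}\cup B}$ for nonempty $B\not\ni u$, and let $g_u(B)=0$ otherwise. By (9), the total weight of rings is
$$\lesssim\frac1c\sum_{u,v}\langle g_u,g_v\rangle^2\le\frac1c\Big(\sum_u\|g_u\|^2\Big)^2=\frac1c\Big(\sum_S|S|\,d_Sb_S\Big)^2\lesssim\frac1c .$$
Alternatively, choose $x\in B$ and $y\in B'$. The four sets contain the four edges of the cycle $u,x,v,y$, one each. Applying (7) to each set gives the bound $\lesssim c^{2r}\mathcal C$. ∎

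The proof uses only (7) and $\sum_Sd_Sb_S\lesssim1$. So the lemma remains valid if some of the weights $d_A$ are set to zero without renormalizing.

## 5. Proof of Theorem 1

Fix $c\ge2$. We first show that
$$\text{(C) holds if and only if }Q\to0.\tag{13}$$
By (1) and (7),
$$\sum_{u<v}d_{uv}^2\le\sum_Sp_S=1\le(2c)^r\sum_{u<v}d_{uv}^2.$$
So (C) is equivalent to $\sum_{u\neq v}d_{uv}^4+\mathcal C\to0$. If this holds, then $b\le c^r\max d_{uv}\to0$, and $Q\to0$ by (11).

Conversely, $\sum_{u\ne v}d_{uv}^4\le2P$. Also $\mathcal C\le R$, because each tuple of distinct vertices $(u,v,x,y)$ gives its own irreducible quadruple
$$(e_u-e_v,\ e_v-e_x,\ e_x-e_y,\ e_y-e_u).$$
This proves (13).

By (13) and Proposition 6, (b) implies (a) for every $c\ge2$.

The variable $Z$ is a sum of functions of at most $r$ coordinates. Hypercontractivity [10, Chapter 10] therefore gives $\|Z\|_j\le C(j,r,c)$ for all $j$. By uniform integrability,
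$$\text{for fixed }c,\quad Z\Rightarrow\mathcal N\ \text{ implies }\ \mathbb EZ^j\to\mathbb E\mathcal N^j\ \text{ for all }j.\tag{14}$$
So (a) implies (c). Finally, for $c\ge3$, (c) implies (b) by (6) and (13). ∎

## 6. Proof of Theorem 2

The hypercontractive bound is not uniform in $c$, so we truncate. For $M>0$, put
$$Z^M=\sum_{A:\,h_A\le M}d_A(J_A-1),\qquad\rho(M)=\sum_{A:\,h_A>M}d_Ah_A .$$
Let $d_S^M=\sum_{A\supseteq S,\,h_A\le M}d_A$ and $b_S^M=c^{|S|-1}d_S^M$. If $d_S^M>0$, then $b_S^M\le b_S\le M$. So $\max_Sb_S^M\le M$.

The sum in (L) is
$$L(\varepsilon)=\sum_Sd_Sb_S\mathbf 1\{b_S>\varepsilon\}=\sum_Ad_A\sum_{S\subseteq A}b_S\mathbf 1\{b_S>\varepsilon\}\ge\rho(\varepsilon).$$
All covariances between the $J_A$ are nonnegative, so (8) gives
$$\operatorname{Var}(Z-Z^M)\le\operatorname{Cov}(Z-Z^M,Z)\le2^r\rho(M),\tag{15}$$
$$\tfrac12\rho(M)\le\operatorname{Cov}(Z-Z^M,Z)\le1-\operatorname{Var}Z^M.\tag{16}$$

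**Sufficiency.** Under (L), choose $\varepsilon_n\to0$ with $\rho(\varepsilon_n)\to0$. By (15), $Z-Z^{\varepsilon_n}\to0$ in $L^2$. In particular $\operatorname{Var}Z^{\varepsilon_n}\to1$. The standardized version of $Z^{\varepsilon_n}$ therefore has $b\to0$. Since $c\to\infty$, it has $Q\to0$ by (11). Proposition 6 now gives $Z\Rightarrow\mathcal N$.

**Necessity.** Assume $Z\Rightarrow\mathcal N$. By (9), $\sum_{h_A>M}d_A\le2/M$. Each $J_A$ is nonnegative with mean one, so
$$Z^M\le Z+2/M\ \text{ pointwise},\qquad\mathbb E|Z-Z^M|\le4/M.\tag{17}$$
Lemma 8, applied to the truncated weights, gives $\mathbb E(Z^M)^4\le C(r,M)$.

*Step 1: $\lim_{M\to\infty}\limsup_n\rho(M)=0$.* The function $\min(x^2,M)$ is $2\sqrt M$-Lipschitz. By (17),
$$\liminf_n\operatorname{Var}Z^M\ge\mathbb E\min(\mathcal N^2,M)-8/\sqrt M .$$
The right side tends to $1$ as $M\to\infty$. Now apply (16).

*Step 2: $\mathbb E(Z^M)^3\to0$ for every $M$.* The Fourier coefficients of $Z^M$ are nonnegative and nondecreasing in $M$. So $0\le\mathbb E(Z^M)^3\le\mathbb E(Z^{M'})^3$ for $M'\ge M$.

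For $t>0$, let $\tau_t(x)=\max(-t,\min(x,t))^3$. This function is bounded, continuous and nondecreasing, and $x^3\le\tau_t(x)+x^4/t$. By the pointwise bound in (17),
$$\mathbb E(Z^M)^3\le\mathbb E\,\tau_t(Z+2/M')+C(r,M')/t .$$
Let $n\to\infty$ and then $t\to\infty$. This gives $\limsup_n\mathbb E(Z^M)^3\le\mathbb E(\mathcal N+2/M')^3$, which tends to $0$ as $M'\to\infty$.

*Step 3: conclusion.* The first inequality of Lemma 5(iii) is homogeneous, so it applies to $Z^M$. For $c\ge3$, (1) gives $n_s\ge(c/3)^{s-1}$. Step 2 therefore yields
$$\sum_Sd_S^M(b_S^M)^2\to0.$$
Split the sum $L(\varepsilon)$ according to whether $d_S^M\ge d_S/2$. We obtain
$$L(\varepsilon)\le\frac8\varepsilon\sum_Sd_S^M(b_S^M)^2+2\sum_S(d_S-d_S^M)b_S\le o(1)+2^{r+1}\rho(M).$$
Let $n\to\infty$ and then $M\to\infty$. By Step 1, (L) holds. ∎

## 7. Proof of Theorem 4

For $c=2$, put $\eta_v=(-1)^{X_v}$. A frequency is determined by its support, which is a nonempty set of even size. Thus
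$$Z=\sum_{|S|\text{ even}}d_S\eta_S,\qquad\eta_S=\prod_{v\in S}\eta_v .$$
Note that $b\lesssim1$ in this case.

### Part (i)

Sufficiency of (C) is part of Theorem 1. Assume $Z\Rightarrow\mathcal N$. It is enough to prove $\max d_{uv}\to0$. Indeed, then $P\le b^2\to0$, while $\kappa\to0$ by (14). So $Q\le\kappa+4P\to0$, and (13) gives (C).

Suppose instead that $\max d_{uv}\ge\delta>0$ along a subsequence. Pass to a further subsequence along which the $K$ largest values of $d_{uv}$ converge. Let $W$ be the union of those pairs among them whose limit is positive. Then $|W|\le2K$. Every $S\not\subseteq W$ contains a pair that is not inside $W$, so
$$\beta:=\max_{S\not\subseteq W}b_S\to0 .$$
Let $Z_0=\sum_{S\subseteq W,\,|S|\text{ even}}d_S\eta_S$. Then $\mathbb EZ_0^2\ge\delta^2$.

Let $U$ consist of $W$ together with the $t_n$ vertices of largest $I_v$, where $t_n\to\infty$ so slowly that $2^{|U|}\beta^2\to0$. Then $\max_{v\notin U}I_v\le r/t_n\to0$. Reorder the vertices so that $U$ comes first, and define $Y_v$ and $q_v$ by (3) for this order. We have
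$$Z=Z_0+Y+o_{L^2}(1),\qquad Y=\sum_{v\notin U}Y_v .$$
Let $\Xi=\mathbb E[\sum_{v\notin U}Y_v^2\mid X_U]$, where $X_U=(X_v)_{v\in U}$. By orthogonality, $\mathbb E\Xi\le1-\delta^2$. We show that, given $X_U$, the variable $Y$ is asymptotically normal with variance $\Xi$.

*Step 1: a spectral bound.* Let $\mathsf D=(d_{uv})_{u,v\notin U}$, with zero diagonal, and let $\lambda\le\sqrt2$ be its operator norm. We claim that $\lambda\to0$.

Fix an even $j\ge4$. A closed walk of length $j$ that repeats a vertex $v$ splits into two closed walks at $v$, each of length at least two. For $a\ge2$,
$$(\mathsf D^a)_{vv}\le\lambda^{a-2}(\mathsf D^2)_{vv}\le\lambda^{a-2}I_v.$$
Such walks therefore contribute at most $j^2\lambda^{j-4}\sum_{v\notin U}I_v^2=o(1)$ to $\operatorname{tr}\mathsf D^j$.

A $j$-cycle corresponds to $2j$ closed walks, and to $j!$ zero-sum tuples of frequencies. Hence
$$\mathbb EZ^j\ge\tfrac12(j-1)!\,\big(\operatorname{tr}\mathsf D^j-o(1)\big)\ge\tfrac12(j-1)!\,\lambda^j-o(1).$$
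By (14), $\limsup_n\lambda^j\le2(j-1)!!/(j-1)!$. Taking $j$-th roots and letting $j\to\infty$ proves the claim.

*Step 2: the martingale conditions.* We claim that
$$\sum_{v\notin U}\mathbb EY_v^4\to0,\qquad\mathbb E\Big(\sum_{v\notin U}Y_v^2-\Xi\Big)^2\to0.\tag{18}$$
The first quantity is the weight of the zero-sum quadruples with a common top vertex outside $U$. The second is the weight of the zero-sum quadruples with
$$\operatorname{top}k_1=\operatorname{top}k_2=x\notin U,\quad\operatorname{top}k_3=\operatorname{top}k_4=y\notin U,\quad\operatorname{supp}(k_1+k_2)\not\subseteq U.$$

In both sums, a paired quadruple has four equal tops. So paired quadruples contribute at most $3\sum_{v\notin U}q_v^2\to0$. Irreducible quadruples that are not rings contribute $\lesssim\beta\to0$, by Lemma 8(i). Rings do not occur in the first sum, because no vertex of a ring lies in three of its sets.

Consider a ring in the second sum. After possibly swapping $S_3$ and $S_4$, its cyclic order is $S_1,S_2,S_3,S_4$. The set
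$$\operatorname{supp}(k_1+k_2)=S_1\triangle S_2=(S_2\cap S_3)\cup(S_4\cap S_1)$$
is not contained in $U$. So we can choose $u\in S_2\cap S_3$ and $v\in S_4\cap S_1$, not both in $U$. By symmetry and (7), these rings have total weight
$$\lesssim\sum_{v\in V}\ \sum_{x,u,y\notin U}d_{vx}d_{xu}d_{uy}d_{yv}\le\lambda^2\sum_{v\ne x}d_{vx}^2\le2\lambda^2,$$
where $d_{vv}=0$. Step 1 now proves (18).

*Step 3: conditional normality.* We use the martingale central limit theorem [9] in the following form. If an array of martingale differences satisfies $\sum\mathbb EY_v^4\to0$, and $\sum Y_v^2$ converges in $L^2$ to a constant $\xi\ge0$, then $\sum Y_v\Rightarrow\sqrt\xi\,\mathcal N$.

By a subsequence argument, this statement is uniform for $\xi$ in bounded intervals. That is, for fixed $t$, the difference $|\mathbb Ee^{it\sum Y_v}-e^{-t^2\xi/2}|$ is small whenever $\sum\mathbb EY_v^4+\mathbb E(\sum Y_v^2-\xi)^2$ is small enough. Apply this conditionally on $X_U$, using (18), $\mathbb E\Xi\le1$ and Markov's inequality. For every real $t$,
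$$\mathbb E\big|\mathbb E[e^{itY}\mid X_U]-e^{-t^2\Xi/2}\big|\to0 .$$
Since $Z_0$ is a function of $X_U$, it follows that
$$e^{-t^2/2}=\lim_n\mathbb E\big[\cos(tZ_0)\,e^{-t^2\Xi/2}\big].\tag{19}$$

*Step 4: contradiction.* The variable $Z_0$ has boundedly many coefficients. Pass to a subsequence along which they converge, to $a_1,\dots,a_\ell$. By Dirichlet's approximation theorem, there are arbitrarily large $t$ such that every $ta_i$ is within $1/(2\ell)$ of $2\pi\mathbb Z$.

For such a $t$ and all large $n$, the number $tZ_0$ is within $1$ of $2\pi\mathbb Z$ for every colouring. So $\cos(tZ_0)\ge\frac12$. By (19) and Jensen's inequality,
$$e^{-t^2/2}\ge\tfrac12e^{-t^2(1-\delta^2)/2}.$$
This is false for large $t$. ∎

### Part (ii)

Let $F$ be a finite bipartite graph with at least one edge and with positive edge weights $a_{uv}$. Put
$$W_F=\sum_{uv\in E(F)}a_{uv}\eta_u\eta_v.$$
This variable is bounded and nonconstant. It is symmetric, as one sees by flipping the signs on one side of $F$.

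Form $G_n$ from $F$ by adding, for each edge $uv$, exactly $\lfloor na_{uv}\rfloor$ new vertices adjacent only to $u$ and $v$. Every triangle of $G_n$ consists of a new vertex $w$ and its edge $uv$. Its monochromatic indicator is $\frac14(1+\eta_u\eta_v+\eta_u\eta_w+\eta_v\eta_w)$. Hence $4(T-\mathbb ET)/n$ is bounded and converges to $W_F$ in probability. So $Z$ converges to $W_F/\|W_F\|_2$, in law and with all moments.

We may assume $m\ge2$. Let $\gamma(F)\in\mathbb R^{m-1}$ list the coefficients of $t^4,t^6,\dots,t^{2m}$ in $\log\mathbb Ee^{tW_F}$. It suffices to find $F$ with $\gamma(F)=0$.

Let $\Sigma$ be the set of all vectors $\gamma(F)$. It is closed under addition, by taking disjoint unions. Multiplying all weights by $\theta>0$ multiplies the coefficient of $t^j$ by $\theta^j$.

Write $\log\cosh t=\sum_j\alpha_jt^j$. The product formula for $\cosh$ gives $|j\alpha_j|=2\sum_{i\ge1\text{ odd}}(2/(\pi i))^j$ for even $j$. So $0<|j\alpha_j|\le\frac13$ for even $j\ge4$.

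*The set $\Sigma$ has nonempty interior.* A matching with weights $a_1,\dots,a_{m-1}$ has $\gamma=(\alpha_j\sum_ia_i^j)_j$. At distinct positive weights, the Jacobian of this map is a nonzero multiple of a Vandermonde determinant.

*The set $\Sigma$ lies in no closed half-space through the origin.* For the cycle of even length $\ell\ge4$ with unit weights,
$$\log\mathbb Ee^{tW_F}=\ell\log\cosh t+\log(1+\tanh^\ell t).$$
For $\ell=j$, the coefficient of $t^j$ is $j\alpha_j+1>0$. For $\ell=j-2\ge4$, it is $(j-2)(\alpha_j-\frac13)<0$. A single edge has $t^4$-coefficient $-\frac1{12}$. So every coordinate takes both signs on $\Sigma$.

Given a nonzero linear functional, consider the largest $j$ on which it depends. Choose $F$ so that this coordinate contributes negatively, and let $\theta\to\infty$. The functional then takes a negative value on $\Sigma$.

*Conclusion.* The convex cone generated by $\Sigma$ is therefore all of $\mathbb R^{m-1}$. Choose a ball in $\Sigma$ with centre $z$ and radius $\epsilon>0$. Write $-z$ as a finite sum $\sum_i\mu_i\gamma_i$, with $\mu_i\ge0$ and $\gamma_i\in\Sigma$.

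For every positive integer $N$, the set $\Sigma$ contains the ball with centre $Nz$ and radius $N\epsilon$. For large $N$, that ball contains
$$-\sum_i\lfloor N\mu_i\rfloor\gamma_i=Nz+O(1).$$
Adding $\sum_i\lfloor N\mu_i\rfloor\gamma_i$ shows that $0\in\Sigma$. ∎

## References

1. S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar, E. S. Roy, *Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests*, arXiv:2610.29215.
2. B. B. Bhattacharya, S. Das, S. Mukherjee, *Motif estimation via subgraph sampling: the fourth moment phenomenon*, Ann. Statist. 50 (2022).
3. B. B. Bhattacharya, P. Diaconis, S. Mukherjee, *Universal limit theorems in graph coloring problems with connections to extremal combinatorics*, Ann. Appl. Probab. 27 (2017).
4. B. B. Bhattacharya, X. Fang, H. Yan, *Normal approximation and fourth moment theorems for monochromatic triangles*, Random Structures Algorithms 60 (2022).
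5. L. H. Y. Chen, L. Goldstein, Q.-M. Shao, *Normal Approximation by Stein's Method*, Springer, 2011.
6. S. Das, Z. Himwich, N. Mani, *A fourth moment phenomenon for asymptotic normality of monochromatic subgraphs*, arXiv preprint, May 2022.
7. X. Fang, *A universal error bound in the CLT for counting monochromatic edges in uniformly colored graphs*, Electron. Commun. Probab. 20 (2015).
8. N. Mani, D. Mikulincer, *Characterizing the fourth-moment phenomenon of monochromatic subgraph counts via influences*, arXiv:2403.14068.
9. D. L. McLeish, *Dependent central limit theorems and invariance principles*, Ann. Probab. 2 (1974).
10. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
11. Q.-M. Shao, Z.-S. Zhang, *Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs*, Ann. Probab. 47 (2019).
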